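\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem2}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
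\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cInd}{c\text{-}\!\Ind}
\newcommand{\iner}{\mathrm{iner}}
\newcommand{\rec}{\mathrm{rec}}

\begin{document}

\title[A short proof of the unicity of types]{A short proof of the unicity of types in special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field. We give a short proof of Latham's classification of the types, on maximal compact subgroups, for an essentially tame supercuspidal representation of $\SL_N(F)$. The proof uses only the basic theory of simple characters and simple types. It does not assume the unicity of types for $\GL_N(F)$, which follows from the same argument.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field of residual characteristic $p$, and let $\pi$ be a supercuspidal representation of a reductive group over $F$. An irreducible representation of a compact open subgroup is a \emph{type} for $\pi$ if it occurs in the unramified twists of $\pi$ and in no other irreducible representation. One type gives rise to others by conjugation and induction. The unicity problem asks whether this accounts for all types on maximal compact subgroups.

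For $\GL_N(F)$ and $\SL_N(F)$, Bushnell and Kutzko attach to $\pi$ a \emph{maximal simple type} \cite{BKa,BKb}. Its construction involves a field extension $E/F$ and a chain of lattices, whose period $e_\pi$ is the ramification index of $E/F$. As in \cite{BH05}, we call $\pi$ \emph{essentially tame} if $p\nmid e_\pi$. We prove the following theorem of Latham \cite{Lat15}.

\begin{theorem2}
An essentially tame supercuspidal representation $\pi$ of $\SL_N(F)$ has exactly $e_\pi$ conjugacy classes of types on maximal compact subgroups of $\SL_N(F)$. These types are all conjugate under $\GL_N(F)$, and each is induced from a maximal simple type contained in $\pi$.
\end{theorem2}

The statement differs in two respects from that in the arXiv version of \cite{Lat15}, to which we refer throughout. First, the hypothesis is printed there as ``$e_\pi$ is coprime to $N$''. As $e_\pi$ divides $N$, this would mean $e_\pi=1$, a case which our hypothesis includes. Second, we use Bushnell and Kutzko's definition of a maximal simple type in $\SL_N(F)$, which involves the projective normalizer. The definition in \cite{Lat15} omits this group. The two agree when $p$ does not divide the residue degree of $E/F$, and without the projective normalizer the theorem fails already for $\SL_2(\mathbb{Q}_2)$; see Remark \ref{normalizer}.

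Unicity for $\GL_N(F)$ is due to Henniart \cite{Hen} for $N=2$ and to Pa\v{s}k\={u}nas \cite{Pas} in general, and $\SL_2(F)$ with $p$ odd is treated in \cite{Lat16}. Latham's proof uses Pa\v{s}k\={u}nas's theorem and much of its proof: the double coset representatives, the results on restricting cuspidal representations of finite groups, and the case analysis for simple characters. A further argument with Zsigmondy primes counts the types. We need none of these.

A maximal compact subgroup is the stabilizer of a lattice $L$, and $L$ cuts out a subspace in each graded piece of the lattice chain of $\pi$. If the stabilizer carries a suitably placed type, we show that each of these subspaces is zero or everything, and that a non-zero one is always followed by another. Hence $L$ belongs to the chain, and every part of the theorem follows at once. The difficulty peculiar to $\SL_N$ is that a simple character may be conjugate to some of its twists. We show that these twists form a $p$-group whose order divides a residue degree $f$. The first step then holds because a power of $p$ which is prime to $p$ equals $1$, and the second because $q^f>f$.

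The theorem has the following consequence for the Weil group $W_F$ and its inertia subgroup $I_F$.

\begin{theorem2}
There is a canonical surjection, with finite fibres, from the conjugacy classes of types on maximal compact subgroups for essentially tame supercuspidal representations of $\SL_N(F)$ to the restrictions to $I_F$ of their $L$-parameters. Each fibre is a union of $\GL_N(F)$-orbits, one for each $L$-packet $\Pi$ whose parameter has the given restriction. The orbit belonging to $\Pi$ has $e_\pi|\Pi|$ elements, where $\pi\in\Pi$.
\end{theorem2}

In \cite{Lat15} each fibre is said to be a single orbit. Remark \ref{fibre} shows that there can be more.

\subsection{Sources of the argument}
The underlying principle is that of Henniart and Pa\v{s}k\={u}nas: perturb the simple type without changing it on the given maximal compact subgroup \cite[\S4]{Pas}. Our two steps correspond to cases (A) and (B) of \cite[\S5]{Pas}, and the perturbation of a simple character in the second step goes back to \cite[\S7]{Pas}. The appeal to an opposite unipotent radical in the first step also appears in \cite{Lat15}. Latham and Nevins \cite{LN} develop both kinds of perturbation on the building of a general group, where the centre of a twisted Levi subgroup plays a role like that of our group $Z$. For inner forms of $\GL_N$, where unicity can fail, see Xie \cite{Xie}. Our contribution is Lemma \ref{twists} and the two counting arguments built on it.

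\section{Notation}

We write $\fo$, $\fp$ and $\kk$ for the ring of integers, maximal ideal and residue field of $F$, and put $q=|\kk|$. Let $V$ be an $F$-vector space of dimension $N\geq2$, let $G=\Aut_F(V)$, and let $\bar G$ be the kernel of the determinant. For a subgroup $C$ of $G$, put $\bar C=C\cap\bar G$. The maximal compact subgroups of $\bar G$ are the stabilizers of $\fo$-lattices in $V$, and each determines its lattice up to scaling.

Representations are smooth and complex, and supercuspidal representations are irreducible. We write ${}^g\rho$ for the conjugate of $\rho$ by $g$, and $\rho\chi$ for the twist $\rho\otimes(\chi\circ\det)$. The set of elements of $G$ intertwining $\rho$ with itself is $I_G(\rho)$. Recall that two irreducible representations of compact open subgroups intertwine if they occur in the same irreducible representation of the ambient group.

\section{The Bushnell--Kutzko theory}\label{BK}

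This section lists the results on types that the proof uses.

\subsection{Strata and simple characters}\label{strata}

Let $\fA$ be a principal $\fo$-order in $\End_F(V)$, with radical $\fP$ and lattice chain $(L_j)_{j\in\mathbb{Z}}$ of period $e$. The $\kk$-spaces $V_j=L_j/L_{j+1}$ have dimension $N/e$, and an element $x\in\fP$ induces maps $x_j:V_j\to V_{j+1}$. Put $U=\fA^\times$ and $U^k=1+\fP^k$.

Let $t\in\{0,1\}$ and let $[\fA,n,t,\gamma]$ be a simple stratum. The field $F[\gamma]$ has residue field $\kk_\gamma$, of degree $f_\gamma$ over $\kk$, and centralizer $B$ in $\End_F(V)$. The order $\fB=\fA\cap B$ is principal, with radical $\fQ=\varpi_\fB\fB$ and period $e'$, say. The stratum defines groups
\[
1+\fQ\subset H^1\subset J^1=J\cap U^1,\qquad J=\fB^\times J^1,\qquad H^2=H^1\cap U^2,
\]
with $J/J^1=\prod_{j=0}^{e'-1}\Aut_{\kk_\gamma}(V_j)$. It also defines a set $\cC(\fA,t,\gamma)$ of simple characters of $H^{t+1}$. When $t=1$, these are the restrictions of the elements of $\cC(\fA,0,\gamma)$. We allow the null stratum $\gamma=0$, for which $H^1=J^1=U^1$ and the simple character is trivial.

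Fix an additive character $\psi_\gamma$ of $F[\gamma]$ of level one. A character $\nu$ of $U^1/U^2$ is given on $1+\fQ$ by $1+x\mapsto\psi_\gamma(\tr_B(yx))$, for a unique $y=y(\nu)\in\fQ^{-1}/\fB$.

\begin{enumerate}[(S1)]
\item Each $\vartheta\in\cC(\fA,t,\gamma)$ is normalized by $J$ and by $\varpi_\fB$, and $I_G(\vartheta)=J^1B^\times J^1$. In particular $I_G(\vartheta)\cap U=J$. This is \cite[(3.3.1), (3.3.2)]{BKa}. The intertwining formula takes this form whenever $t\leq[r/2]$, where $r=-k_0(\gamma,\fA)$, and here $t\leq1$ and $t<r$.

\item A twist $\vartheta\chi$ is again a simple character \cite[Appendix]{BKb}. If it intertwines with $\vartheta$, then it is $U$-conjugate to $\vartheta$ \cite[(3.5.11)]{BKa}.

\item Let $[\fA,n,0,\beta]$ be simple with $\beta\notin F$, and let $\theta\in\cC(\fA,0,\beta)$. There is a simple stratum $[\fA,n,1,\gamma]$ with the same group $H^1$, and a factorization $\theta=\theta_0\nu_0$, where $\theta_0\in\cC(\fA,0,\gamma)$ and $\nu_0$ is a character of $U^1/U^2$. Moreover, either $\gamma=\beta$, or $y(\nu_0)$ is represented by a generator of $\fQ^{-1}$.

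Indeed, if $k_0(\beta,\fA)<-1$ one takes $\gamma=\beta$. Otherwise one takes a simple stratum equivalent to $[\fA,n,1,\beta]$, null if $n=1$, and $\nu_0=\psi_{\beta-\gamma}$ \cite[(2.4.1), (3.1.9), (3.2.3)]{BKa}.
\end{enumerate}

\subsection{Simple types in $G$}

Take a simple stratum $[\fA,n,0,\beta]$ for which $\fB$ is a maximal order. Put $E=F[\beta]$, so that $e=e(E/F)$, and let $\theta\in\cC(\fA,0,\beta)$. A $\beta$-extension $\kappa$ is a representation of $J$ which is irreducible on $J^1$ and a multiple of $\theta$ on $H^1$. The irreducible representations of $J$ containing $\theta$ are the $\kappa\otimes\sigma$, where $\sigma$ runs over the irreducible representations of $J/J^1$ \cite[Lemma 2]{BH13}. If $\sigma$ is cuspidal, $\lambda=\kappa\otimes\sigma$ is a \emph{maximal simple type}. It is normalized by $E^\times J$, and $I_G(\lambda)=E^\times J$. Every supercuspidal representation of $G$ contains exactly one conjugacy class of maximal simple types \cite[\S6.2, (8.4.1)]{BKa}.

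\begin{lemma}\label{overtheta}
Let $\sigma'$ be an irreducible representation of $J/J^1$ such that $\kappa\otimes\sigma'$ occurs in a supercuspidal representation $\pi'$. Then $\sigma'$ is cuspidal. If $\lambda$ also occurs in $\pi'$, then $\kappa\otimes\sigma'\simeq\lambda$.
\end{lemma}

\begin{proof}
The first claim is \cite[Proposition 2]{BH13}. In the second, it follows that $\kappa\otimes\sigma'\simeq{}^g\lambda$ for some $g$ normalizing $J$. As $g$ intertwines $\theta$, we may take $g\in B^\times$ by (S1). Then $g$ normalizes $J\cap B^\times=\fB^\times$, so it lies in $E^\times\fB^\times$ and fixes $\lambda$.
\end{proof}

\subsection{Simple types in $\bar G$}

The \emph{projective normalizer} $J^+$ of $\lambda$ is the group of $u\in U$ which normalize $J$ and carry $\lambda$ to a twist of itself. The representation $\lambda^+=\Ind_J^{J^+}\lambda$ is irreducible, and its restriction to $\bar J$ is a multiple of $\lambda|_{\bar J}$. A \emph{maximal simple type in $\bar G$} is a pair $(\bar J^+,\mu)$, where $\mu$ is an irreducible constituent of $\lambda^+|_{\bar J^+}$.

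\begin{theorem}[\cite{BKb}]\label{SLtypes}
The representation $\bar\pi=\cInd_{\bar J^+}^{\bar G}\mu$ is irreducible and supercuspidal, and every supercuspidal representation of $\bar G$ is of this form.
\end{theorem}

By Frobenius reciprocity, $\bar\pi$ occurs in any supercuspidal representation $\pi$ of $G$ containing $\lambda$. Since $\bar\pi$ determines $\pi$ up to twist, the integer $e_{\bar\pi}=e$ depends only on $\bar\pi$.

\subsection{Types}

\begin{definition}
A \emph{type} for $\bar\pi$ is an irreducible representation of a compact open subgroup of $\bar G$ which occurs in $\bar\pi$ and in no other irreducible representation of $\bar G$. Following \cite{Lat15}, an \emph{archetype} for $\bar\pi$ is a $\bar G$-conjugacy class of types $(\bar K,\tau)$ with $\bar K$ maximal compact.
\end{definition}

\section{The main results}

Fix $\theta$, $\lambda$, $\mu$, $\pi$ and $\bar\pi$ as in section \ref{BK}, and assume that $p\nmid e$. Everything rests on the following statement, which is proved in section \ref{proof}.

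\begin{theorem}\label{key}
Let $\bar K$ be the stabilizer in $\bar G$ of a lattice $L$, and let $(\bar K,\tau)$ be a type for $\bar\pi$ such that $\Hom_{J\cap\bar K}(\lambda,\tau)\neq0$. Then $L=L_j$ for some $j$.
\end{theorem}

Let $\bar K_j$ be the stabilizer of $L_j$ in $\bar G$. It contains $\bar J^+$, so we may put $\tau_j=\Ind_{\bar J^+}^{\bar K_j}\mu$.

\begin{theorem}[Unicity of types]\label{unicity}
Let $\bar\pi$ be essentially tame.
\begin{enumerate}[(i)]
\item There are exactly $e$ archetypes for $\bar\pi$, represented by the pairs $(\bar K_j,\tau_j)$ with $0\leq j<e$. Each $\tau_j$ occurs in $\bar\pi$ with multiplicity one.
\item A maximal compact subgroup of $\bar G$ carries at most one type for $\bar\pi$.
\item The archetypes for $\bar\pi$ are conjugate under $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\cInd_{\bar K_j}^{\bar G}\tau_j=\bar\pi$. So $\tau_j$ is irreducible and, by Frobenius reciprocity, is a type occurring once in $\bar\pi$.

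Conversely, let $(\bar K,\tau)$ be a type with $\bar K$ maximal compact. Both $\mu$ and $\tau$ occur in $\bar\pi$, so after conjugating $(\bar K,\tau)$ in $\bar G$ we have $\Hom_{\bar J^+\cap\bar K}(\mu,\tau)\neq0$. Hence $\Hom_{J\cap\bar K}(\lambda,\tau)\neq0$, and Theorem \ref{key} gives $\bar K=\bar K_j$ for some $j$. Now $\tau$ contains $\mu$, so $\tau\simeq\tau_j$.

If $g\in\bar G$ conjugates $\bar K_j$ to $\bar K_l$, then $gL_j=L_{l+ae}$ for some integer $a$. As $g$ preserves volumes, $j=l+ae$ and $g\in\bar K_j$. Thus $\bar K_0,\dots,\bar K_{e-1}$ are self-normalizing and pairwise non-conjugate in $\bar G$. This proves (i) and (ii).

A uniformizer $\varpi_E$ of $E$ normalizes $\fA$ and $\lambda$, hence also $J^+$ and $\lambda^+$. By Clifford theory, $J^+$ permutes the constituents of $\lambda^+|_{\bar J^+}$ transitively, so some $g\in\varpi_EJ^+$ fixes $\mu$. Since $gL_j=L_{j+1}$, this element carries $(\bar K_j,\tau_j)$ to $(\bar K_{j+1},\tau_{j+1})$, which proves (iii).
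\end{proof}

\begin{remark}\label{normalizer}
If $p\nmid f(E/F)$, then $J^+=J$. Indeed, an element of $J^+$ intertwines $\theta$ with some $\theta\chi$. Lemma \ref{twists} below gives $\theta\chi=\theta$, and then (S1) applies.

In general $J^+$ cannot be replaced by $J$, even if $e=1$. Take $F=\mathbb{Q}_2$ and $N=2$, let $\epsilon\in U=\GL_2(\mathbb{Z}_2)$ have order $3$, and put $\beta=\epsilon/2$. Then $J=\langle\epsilon\rangle U^1$ has index $2$ in $U$. Let $\lambda$ be the character of $J$ which extends $\theta=\psi_\beta$ and is trivial on $\epsilon$. An element $u\in U$ inverting $\epsilon$ sends $\beta$ to $\beta+\frac12$ modulo $\fA$. So ${}^u\lambda=\lambda\chi$, where $\chi$ is the non-trivial character of $(\mathbb{Z}/4)^\times$. Thus $J^+=U$, and $\mu$ is one of the two extensions of $\lambda|_{\bar J}$ to $\SL_2(\mathbb{Z}_2)$. This type is one-dimensional, so it is not induced from any proper subgroup. Note also that $\theta$ is conjugate to $\theta\chi\neq\theta$, a possibility excluded in \cite[\S5]{Lat15}.
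\end{remark}

\section{Proof of Theorem \ref{key}}\label{proof}

Let $L$ and $(\bar K,\tau)$ be as in Theorem \ref{key}, and let $W_j$ be the image of $L\cap L_j$ in $V_j$. The subspace $W_j$ is stable under $U\cap\bar K$. Multiplication by a uniformizer of $F$ embeds $W_j$ in $W_{j+e}$.

\subsection{First approximation}

\begin{lemma}\label{perturb}
Let $\rho$ be an irreducible representation of a compact open subgroup $C$ of $G$, with $\Hom_{C\cap\bar K}(\rho,\tau)\neq0$. Then some twist $\rho\chi$ occurs in $\pi$.
\end{lemma}

\begin{proof}
As $\bar\pi$ is supercuspidal and $\bar G$ has finite centre, $\cInd_{\bar K}^{\bar G}\tau$ is the direct sum of a multiple of $\bar\pi$ and a representation with no subquotient $\bar\pi$. The second summand is finitely generated, and any irreducible quotient of it would contain $\tau$. It is therefore zero.

The restriction of $\cInd_{\bar K}^{\bar G}\tau$ to $\bar C$ contains $\Ind_{C\cap\bar K}^{\bar C}\tau$, so $\Hom_{\bar C}(\rho,\pi)\neq0$. The abelian group $C/\bar C\simeq\det C$ acts on this finite-dimensional space, and an eigenvector gives the result.
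\end{proof}

\subsection{Twists of simple characters}

The next lemma is the only point at which we use tameness. In it, the notation is that of section \ref{strata}.

\begin{lemma}\label{twists}
Let $[\fA,n,t,\gamma]$ be a simple stratum with $t\in\{0,1\}$ and $t<e$, and let $\vartheta\in\cC(\fA,t,\gamma)$. Let $X$ be the set of characters $\chi$ of $1+\fp$ such that $\vartheta\chi$ intertwines with $\vartheta$. Let $\cN$ be the group of $u\in U$ which normalize $H^{t+1}$ and carry $\vartheta$ to a twist $\vartheta\chi_u$. Then
\begin{enumerate}[(i)]
\item $\det H^{t+1}=1+\fp$, and $u\mapsto\chi_u$ induces an isomorphism $\cN/J\simeq X$;
\item $X$ is a $p$-group, and its order divides $f_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The order $\fB$ has $e'$ diagonal blocks of size $m=N/ef_\gamma$. Embed diagonally in $\fB$ the integers of the unramified extension of $F[\gamma]$ of degree $m$. Let $\zeta$ generate its roots of unity of order prime to $p$, so that $F[\zeta]/F$ is unramified of degree $N/e$. The group $T=1+\fp\fo[\zeta]$ lies in $(1+\fQ)\cap U^e\subset H^{t+1}$. On $T$ the determinant is the $e$th power of the norm from $F[\zeta]$. Since $p\nmid e$, we get $\det T=1+\fp$.

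So $\chi_u$ is a well-defined character of $1+\fp$. The homomorphism $u\mapsto\chi_u$ has image $X$ by (S2) and kernel $J$ by (S1). This proves (i). As $1+\fp$ is a pro-$p$ group, the finite group $X$ is a $p$-group.

An element $u\in\cN$ normalizes the image $\Aut_{\kk_\gamma}(V_j)$ of $J$ in $\Aut_\kk(V_j)$, and hence normalizes its commutant $\kk_\gamma$. So $u$ acts on $V_j$ semilinearly, through some $\phi_j(u)\in\Gal(\kk_\gamma/\kk)$. Since $\varpi_\fB$ fixes $\vartheta$ and its twists, $\varpi_\fB u\varpi_\fB^{-1}\in uJ$. Since $\varpi_\fB:V_j\to V_{j+1}$ is a $\kk_\gamma$-linear isomorphism, it follows that $\phi_{j+1}(u)=\phi_j(u)$. We obtain a homomorphism $\phi:\cN/J\to\Gal(\kk_\gamma/\kk)$, and it remains to show that $\phi$ is injective.

Suppose that $\phi(u)=1$. Multiplying $u$ by an element of $J$, we may assume that it acts trivially on $V_0,\dots,V_{e'-1}$. Then $\zeta$ and $u\zeta u^{-1}$ have the same image in $J/J^1$. Their order is prime to $p$, so by the Schur--Zassenhaus theorem they are conjugate under the pro-$p$ group $J^1$. We may therefore assume that $u$ commutes with $\zeta$, and so with $T$. Then $\chi_u$ is trivial on $\det T=1+\fp$, and $u\in J$.
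\end{proof}

\subsection{Step 1: each graded piece}

\begin{proposition}\label{step1}
For every $j$, the space $W_j$ is $0$ or $V_j$.
\end{proposition}

\begin{proof}
Let $\cN$ be the group of Lemma \ref{twists} for $\vartheta=\theta$. Identify $\sG=J/J^1$ with $\Aut_{\kk_E}(V_j)$, and let $\sH$ be the image of $J\cap\bar K$ in $\sG$. It stabilizes $W_j$. Choose an irreducible constituent $\xi$ of $\sigma|_\sH$ with $\Hom_{J\cap\bar K}(\kappa\otimes\xi,\tau)\neq0$.

Let $\sigma'$ be any irreducible constituent of $\Ind_\sH^\sG\xi$. By Lemma \ref{perturb}, some twist $(\kappa\otimes\sigma')\chi$ occurs in $\pi$. Then $\theta\chi$ intertwines with $\theta$, so it equals ${}^u\theta$ for some $u\in\cN$. Apply Lemma \ref{overtheta} to $\kappa\otimes\sigma'$ in $\pi\chi^{-1}$, and to the $u^{-1}$-conjugate of $(\kappa\otimes\sigma')\chi$ in $\pi$. We find that
\begin{equation}\label{constituents}
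\sigma'\text{ is cuspidal, and }(\kappa\otimes\sigma')|_{\bar J}\simeq{}^u\lambda|_{\bar J}\text{ for some }u\in\cN.
\end{equation}

Let $Z$ be the kernel of the norm $\kk_E^\times\to\kk^\times$, viewed in the centre of $\sG$, and put $Z'=Z\cap\sH$. We claim that $Z'=Z$. Let $S$ and $S'$ be the inverse images of $Z$ and $Z'$ in $\bar J$. They are normalized by $\cN$, because the centre of $\sG$ is cyclic. The Teichm\"uller lifts of elements of $Z$ have determinant $1$, so $S/\bar J^1=Z$. Also $J^1=\bar J^1H^1$ by Lemma \ref{twists}(i), so $\kappa$ is irreducible on $\bar J^1$.

Let $\omega$ be the character by which $Z$ acts in $\sigma$, and let $\Omega$ be the set of classes of extensions of $(\kappa\otimes\omega)|_{S'}$ to $S$. Its $[Z:Z']$ elements are the $\kappa|_S\otimes\omega'$, where $\omega'$ is a character of $Z$ agreeing with $\omega$ on $Z'$. For each such $\omega'$, the representation $\xi$ extends to $Z\sH$ with $Z$ acting by $\omega'$. Hence $Z$ acts by $\omega'$ in some $\sigma'$. By \eqref{constituents}, the elements of $\Omega$ are all $\cN$-conjugate. They therefore form one orbit under the stabilizer in $\cN$ of the class of $(\kappa\otimes\omega)|_{S'}$. Now $J$ acts trivially on $\Omega$ and $\cN/J$ is a $p$-group, so $[Z:Z']$ is a power of $p$. Since $p\nmid|Z|$, the claim follows.

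With $f=[\kk_E:\kk]$ we have $|Z|\geq q^{f-1}$, so $Z$ lies in no proper subfield of $\kk_E$ containing $\kk$. Thus $W_j$, being stable under $Z$, is a $\kk_E$-subspace of $V_j$. Suppose that it is non-zero and proper. Then $\sH$ lies in a proper parabolic subgroup of $\sG$, and meets the unipotent radical $\sU$ of an opposite parabolic trivially. So the restriction of $\Ind_\sH^\sG\xi$ to $\sU$ contains the regular representation, and has a non-zero fixed vector. This contradicts the cuspidality in \eqref{constituents}.
\end{proof}

\subsection{Step 2: consecutive graded pieces}

\begin{proposition}\label{step2}
If $W_i=V_i$, then $W_{i+1}\neq0$.
\end{proposition}

\begin{proof}
Suppose that $W_i=V_i$ and $W_{i+1}=0$. Then $e>1$, since $W_{i+e}\neq0$. Write $\theta=\theta_0\nu_0$ as in (S3). In this proof $B$, $\fB$, $\fQ$, $e'$ and $J^1$ refer to the stratum $[\fA,n,1,\gamma]$. Let $X$ be the group of Lemma \ref{twists} for $\vartheta=\theta|_{H^2}=\theta_0|_{H^2}$.

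Let $\cD$ be the group of characters of $U^1/U^2$ which factor through the homomorphism $1+x\mapsto x_i\in\Hom_\kk(V_i,V_{i+1})$. If $1+x\in U^1\cap\bar K$, then $x_i(W_i)\subset W_{i+1}$, so $x_i=0$. Hence $\theta\nu$ agrees with $\theta$ on $H^1\cap\bar K$ for every $\nu\in\cD$. By Lemma \ref{perturb}, there is a character $\chi_\nu$ of $1+\fp$ such that $\theta\nu\chi_\nu$ occurs in $\pi$. Restriction to $H^2$ shows that $\chi_\nu\in X$.

For $y\in\fQ^{-1}/\fB$, let $y_j:V_{j+1}\to V_j$ be the induced $\kk_\gamma$-linear maps. Let $d(y)\in\kk_\gamma$ be the reduction of $\det_B(\varpi_\fB y)$, so that
\[
d(y)=\prod_{j=i}^{i+e'-1}\det\nolimits_{\kk_\gamma}(\varpi_\fB y_j).
\]
Put $\delta(\nu)=d(y(\nu_0\nu))$.

\emph{The map $\delta:\cD\to\kk_\gamma$ is surjective.} Under the trace pairing, $y_j$ is dual to $x_j\in\Hom_{\kk_\gamma}(V_j,V_{j+1})$. Every character of $\Hom_{\kk_\gamma}(V_i,V_{i+1})$ extends to $\Hom_\kk(V_i,V_{i+1})$. So as $\nu$ runs over $\cD$, the $i$th component of $y(\nu_0\nu)$ takes every value, while the other $e'-1$ components remain those of $y(\nu_0)$. If $e'>1$, then $\gamma\neq\beta$, and these other components are invertible by (S3). The assertion follows.

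\emph{If $\chi_\nu=\chi_{\nu'}$, then $\delta(\nu)=\delta(\nu')$.} The characters $\theta\nu$ and $\theta\nu'$ occur in the same twist of $\pi$, so some $g\in G$ intertwines them. This $g$ intertwines $\vartheta$, so it lies in $J^1B^\times J^1$ by (S1). As $J^1$ normalizes both characters, we may take $g\in B^\times$. Then $g$ intertwines $\theta_0$, and therefore intertwines the restrictions of $\nu_0\nu$ and $\nu_0\nu'$ to $1+\fQ$. The annihilator of $\fQ\cap g\fQ g^{-1}$ under the trace pairing is $\fB+g\fB g^{-1}$. So the cosets $y(\nu_0\nu)$ and $y(\nu_0\nu')$ have representatives which are conjugate under $g$. These have the same determinant in $B$, whence $\delta(\nu)=\delta(\nu')$.

The two assertions, together with Lemma \ref{twists}(ii), give
\[
q^{f_\gamma}=|\kk_\gamma|\leq|X|\leq f_\gamma,
\]
which is impossible.
\end{proof}

\subsection{Conclusion}

Let $j$ be the largest integer with $L\subset L_j$, so that $W_j\neq0$. By Propositions \ref{step1} and \ref{step2}, $W_l=V_l$ for all $l\geq j$. Hence $L_j=L+L_l$ for all $l\geq j$, and taking $l$ large gives $L=L_j$. This proves Theorem \ref{key}.\qed

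\begin{remark}
The same argument proves Pa\v{s}k\={u}nas's theorem for every supercuspidal representation $\pi$ of $G$, with no tameness hypothesis. For a type $(K,\tau)$ in $G$, Lemma \ref{perturb} holds with $\chi=1$ by \cite[\S5]{BK98}, so Lemma \ref{twists} is not needed. In Step 1 every $\sigma'$ equals $\sigma$, which gives $Z'=Z$ at once. In Step 2 the surjective map $\delta$ would be constant. So, up to conjugacy, $K$ is the stabilizer of $L_0$ and $\tau=\Ind_J^K\lambda$.
\end{remark}

\section{The inertial correspondence}

The local Langlands correspondence \cite{HT,LRS,GK} attaches to each supercuspidal representation $\bar\pi$ of $\bar G$ an equivalence class $\rec(\bar\pi)$ of irreducible projective representations $W_F\to\PGL_N(\mathbb{C})$. Its fibres, the $L$-packets, are finite and are the orbits of $G$. An archetype $(\bar K,\tau)$ determines the representation $\bar\pi$ in which it occurs. For $\bar\pi$ essentially tame, we put $\iner(\bar K,\tau)=\rec(\bar\pi)|_{I_F}$.

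\begin{theorem}
The map $\iner$ has finite fibres, and its image consists of all restrictions to $I_F$ of essentially tame parameters. The archetypes for the members of an essentially tame $L$-packet $\Pi$ form a single $G$-orbit of cardinality $e_{\bar\pi}|\Pi|$, where $\bar\pi\in\Pi$. The fibre above $\varphi_0$ is the disjoint union of these orbits, over those $\Pi$ whose parameter restricts to $\varphi_0$.
\end{theorem}

\begin{proof}
Everything but finiteness follows from Theorem \ref{unicity} and the transitivity of $G$ on $\Pi$. An extension $\varphi$ of $\varphi_0$ is determined by the image of a Frobenius element. This image lies in a fixed coset of the centralizer $C$ of $\varphi_0(I_F)$ in $\PGL_N(\mathbb{C})$. If $\varphi$ is irreducible, its stabilizer in $C$ is finite, so its $C$-orbit is open in that coset. There are only finitely many open orbits.
\end{proof}

\begin{remark}\label{fibre}
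A fibre can contain more than one orbit. Let $N=3$ and $q\equiv1\pmod3$, so that every supercuspidal representation is essentially tame. Define tamely ramified parameters $\varphi_\pm$ by sending a generator of tame inertia to $\mathrm{diag}(1,\epsilon,\epsilon^2)$, where $\epsilon\in\mathbb{C}^\times$ has order $3$, and a Frobenius element to $c^{\pm1}$, where $c$ is a cyclic permutation matrix. Both are irreducible, and they agree on $I_F$. They are inequivalent, because the commutator of lifts of these two images to $\GL_3(\mathbb{C})$ is $\epsilon$ for one parameter and $\epsilon^{-1}$ for the other.
\end{remark}

\end{document}
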